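\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{maincor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\cS}{\mathcal S}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The smoothing problem for non-metrisable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a manifold of dimension $n\ne4$, with no countability assumption, is smoothable as soon as its relatively compact open subsets are. For $n\le3$ this means that every manifold is smoothable, which answers a question of Spivak and Nyikos. For $n\ge5$ we extend the Kirby--Siebenmann existence and classification theorems to all Hausdorff manifolds. In dimension four the principle is false: there is a separable non-smoothable $4$-manifold in which every Lindel\"of subset lies in an open copy of $\R^4$. The same construction gives, for every $n\ge2$, a separable open $n$-manifold with no foliation of any dimension $0<p<n$ and no transitive flow. This answers questions of Baillif, Gabard and Gauld.
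\end{abstract}

\maketitle

\section{Introduction}

A \emph{manifold} is a Hausdorff space locally homeomorphic to $\R^n$. It need not be connected or paracompact. Smooth, PL and real-analytic structures are maximal atlases. Foliations are $C^0$ and are defined by atlases, as in \cite[Definition 1.1]{BGG1}. We work in ZFC.

Every open metrisable surface has a foliation. Baillif, Gabard and Gauld \cite{BGG2} constructed separable, simply connected surfaces that have none, even after a compact set is removed. The question behind such examples is: \emph{which structures that exist on all metrisable pieces of a manifold must exist on the whole?} We answer it for the most basic structure, a smooth atlas.

\subsection*{What was known}
Metrisable manifolds of dimension at most three are smoothable \cite{Mo,Mu}. In dimension at least five, smoothings of metrisable manifolds are governed by the obstruction theory of Kirby and Siebenmann \cite{KS}. Every connected non-compact metrisable $4$-manifold is smoothable, by Quinn \cite{Qu}.

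Without metrisability much less was known. The long line is smoothable \cite{KK}, in $2^{\aleph_1}$ non-diffeomorphic ways \cite{Ny}; see also \cite{KP}. Siebenmann \cite{Si} proved that every surface has a PL structure. Whether every manifold of dimension two or three has a smooth structure is the \emph{Spivak--Nyikos question}. It goes back to \cite[Appendix A]{Sp} and is recorded as open in \cite{GG1}, \cite[\S1]{GG2} and \cite{Ga}. In \cite{Ga} it is suggested that Siebenmann's argument might be adapted to smooth surfaces. I know of no earlier general existence theorem in dimension three or more.

\subsection*{Results}

\begin{main}\label{A}
Every manifold $M$ of dimension at most three has a smooth structure. More precisely, every smooth structure on an open subset of $M$ extends to $M$. The same holds for PL and for real-analytic structures, and $M$ need not be Hausdorff.
\end{main}

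Let $\CAT$ stand for smooth or PL, and let $\TOP/\CAT$ be $\TOP/\mathrm O$ or $\TOP/\mathrm{PL}$ accordingly. Two $\CAT$ structures $\Sigma_0,\Sigma_1$ on $M$ are \emph{concordant} if some $\CAT$ structure on $M\times\R$ restricts to the product structures $\Sigma_0\times(-\infty,0)$ and $\Sigma_1\times(1,\infty)$. Write $\tau_M$ for the tangent microbundle and $|\Sing M|$ for the realisation of the singular complex.

\begin{main}\label{B}
Let $M$ be any manifold of dimension at least five.
\begin{enumerate}
\item A $\CAT$ structure $\Sigma$ on an open set $W\subset M$, possibly empty, extends to $M$ if and only if $\Sigma|U\cap W$ extends to $U$ for every relatively compact open $U\subset M$.
\item $M$ has a $\CAT$ structure if and only if, for every map $f\colon K\to M$ from a finite complex, $f^*\tau_M$ is stably a $\CAT$ bundle.
\item If $M$ has a $\CAT$ structure, then the concordance classes of such structures are in bijection with $[\,|\Sing M|,\TOP/\CAT\,]$.
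\end{enumerate}
\end{main}

Dimension four is different. Smooth structures there behave like the foliations of \cite{BGG2}.

\begin{main}\label{C}
For every $n\ge2$ there is a connected, separable, non-metrisable $n$-manifold $M_n$ in which every Lindel\"of subset lies in an open set homeomorphic to $\R^n$, and such that for every closed Lindel\"of set $K\subset M_n$, possibly empty:
\begin{enumerate}
\item $M_n\setminus K$ has no foliation of any dimension $p$ with $0<p<n$;
\item every continuous flow on $M_n\setminus K$ is stationary on a non-empty open set, and so has no dense orbit;
\item if $n=4$, then $M_n\setminus K$ has no smooth structure.
\end{enumerate}
\end{main}

The manifolds $M_n$ are weakly contractible, so the three theorems give the following.

\begin{maincor}
For $n\ge 1$, each of the following statements holds if and only if $n\neq4$.
\begin{enumerate}
\item An $n$-manifold is smoothable whenever its relatively compact open subsets are.
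\item Every weakly contractible $n$-manifold is smoothable.
\end{enumerate}
\end{maincor}

Theorem \ref{C}(1) answers the question in \cite[\S1]{BGG1} whether there are open manifolds of every dimension $n\ge2$ with no codimension-one foliation, or even with no foliation at all. The examples in \cite{BGG1,BGG2} exclude foliations with one-dimensional leaves. Theorem \ref{C}(2) answers negatively the question in \cite[\S1]{GG2} whether every separable connected manifold of dimension at least three has a transitive flow.

Quinn's theorem also fails for an explicit \emph{$\omega$-bounded} manifold, that is, one in which countable sets have compact closure. Let $\LL_{\ge0}$ be the closed long ray.

\begin{main}\label{D}
Let $X$ be a closed simply connected topological $4$-manifold whose intersection form is definite and not diagonalisable, such as Freedman's $E_8$-manifold. Remove the interior of a collared $4$-ball and attach $S^3\times\LL_{\ge0}$. The resulting $\omega$-bounded open $4$-manifold is not smoothable.
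\end{main}

\subsection*{Methods}
The proof of Theorem \ref{A} is short. It combines Zorn's lemma with the device of extending a very small homeomorphism by the identity, used in \cite[Essay I, \S4]{KS}. In high dimensions an arbitrary extension over one chart may obstruct later extensions. We avoid this by a stabilisation argument that rests on the finiteness of the groups $\pi_i(\TOP/\CAT)$.

For Theorem \ref{C} we twist the Pr\"ufer--Moore construction used in \cite{BGG2} and diagonalise over all structures on $\R^n$. The four-dimensional obstruction comes from a topologically slice knot and a double cover. The idea of detecting exotic behaviour in the standard $\R^4$ through double covers is due to Freedman and Gompf; see \cite{Go}. Theorem \ref{D} combines Taubes's periodic-end argument \cite{Ta} with the pigeonhole principle.

\section{Dimensions at most three}

Let $(X,d)$ be a metric space and $A\subset X$ an open set. Put
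\[
\varepsilon_A(x)=\tfrac12\min\{1,d(x,X\setminus A)\}\qquad(x\in A).
\]

\begin{lemma}\label{ext}
A homeomorphism $h$ of $A$ with $d(h(x),x)\le\varepsilon_A(x)$ extends by the identity to a homeomorphism $\bar h$ of $X$. An isotopy of such homeomorphisms extends to an isotopy.
\end{lemma}

\begin{proof}
For $z\notin A$ and $x\in X$ we have $\frac12d(x,z)\le d(\bar h(x),z)\le\frac32d(x,z)$. So $\bar h$ and $\bar h^{-1}$ are continuous at $z$, uniformly in $h$.
\end{proof}

\begin{fact}\label{approx}
Let $f\colon A_0\to A_1$ be a homeomorphism of second countable smooth manifolds of dimension at most three. Let $d$ be a metric on $A_1$ and let $\varepsilon\colon A_0\to(0,\infty)$ be continuous. Then there is a diffeomorphism $h$ of $A_0$ onto $A_1$ with $d(h(x),f(x))<\varepsilon(x)$ for all $x$. The same holds in the PL and real-analytic categories.
\end{fact}

For the PL case see \cite[\S\S6, 36]{Mo}. For the smooth case see \cite[Theorem 6.3]{Mu} and \cite[Corollary 1.18]{Wh}. The analytic case follows from the smooth one, because in the strong $C^1$ topology diffeomorphisms are open and analytic maps are dense \cite[Chapter 2, \S\S1, 5]{Hi}.

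\begin{proof}[Proof of Theorem \ref{A}]
Consider the pairs $(W,\Sigma)$, with $W\subset M$ open and $\Sigma$ a structure on $W$, that extend the given pair. The union of a chain of atlases is an atlas, so by Zorn's lemma there is a maximal pair $(W,\Sigma)$.

Let $V\subset M$ be an open set homeomorphic to $\R^n$. Give it the metric and the structure $\Theta$ of $\R^n$, and put $A=W\cap V$. As an open subset of $V$, the set $A$ is Hausdorff and second countable. Applying Fact \ref{approx} to the identity gives an isomorphism $h\colon(A,\Sigma)\to(A,\Theta)$ that moves each $x$ by less than $\varepsilon_A(x)$. By Lemma \ref{ext} it extends to a homeomorphism $\bar h$ of $V$.

The structure $\bar h^*\Theta$ on $V$ agrees with $\Sigma$ on all of $W\cap V$. Hence $\Sigma$ extends to $W\cup V$, and $V\subset W$ by maximality. Thus $W=M$.
\end{proof}

\section{Dimensions at least five}

In this section manifolds have dimension at least five, and ``structure'' means $\CAT$ structure. Call an open subset of a manifold \emph{small} if it is second countable. Countable unions of small sets are small. Write $U'\Subset U$ if $U'$ is open and has compact closure in $U$. Let $\cS(U)$ be the set of concordance classes of structures on $U$.

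\subsection{The metrisable theory}
We use the following results for second countable manifolds $U$. For these, our definition of concordance is equivalent to the usual one by structures on $U\times[0,1]$.

\begin{fact}[{\cite[Essay I, Theorem 4.1]{KS}}]\label{cii}
Let $\Sigma_0,\Sigma_1$ be concordant structures on $U$, let $d$ be a metric, and let $\varepsilon\colon U\to(0,\infty)$ be continuous. There is an isotopy $h_t$ of $U$ with $h_0=\id$ and $d(h_t(x),x)<\varepsilon(x)$ such that $h_1\colon(U,\Sigma_0)\to(U,\Sigma_1)$ is an isomorphism. Conversely, isotopic structures are concordant.
\end{fact}

\begin{fact}[{\cite[Essay IV, \S10]{KS}}]\label{class}
$U$ has a structure if and only if $\tau_U$ is stably a $\CAT$ bundle. A structure $\Sigma$ on $U$ determines a bijection $\cS(U)\to[U,\TOP/\CAT]$ sending $[\Sigma]$ to the constant class. These bijections commute with restriction to open subsets.
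\end{fact}

\begin{fact}[{\cite{BV}, \cite{KM}, \cite[Essay V, \S5]{KS}}]\label{finite}
$\TOP/\CAT$ is a connected infinite loop space, and all its homotopy groups are finite.
\end{fact}

Let $E^*$ be the unreduced cohomology theory of the corresponding connective spectrum. Thus $E^0(U)=[U,\TOP/\CAT]$, and $E^q(K)$ is finite for each finite complex $K$.

A small set $U$ has the homotopy type of a countable CW complex \cite{Mi}, which is an increasing union of finite subcomplexes $K_i$. Since $\varprojlim^1$ vanishes on towers of finite groups,
\[
E^q(U)=\varprojlim E^q(K_i).
\]
So \emph{$E^q(U)$ is a compact metrisable group}. Its topology is the coarsest for which all pull-backs to finite complexes are locally constant. In particular, restriction maps are continuous.

Give $\cS(U)$ the coarsest topology for which all restrictions $\cS(U)\to\cS(U')$ with $U'\Subset U$ are locally constant. This topology involves no choice of base structure, and restriction to any open subset is continuous.

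\begin{lemma}\label{compact}
If $U$ is small, then $\cS(U)$ is compact Hausdorff, possibly empty. In particular, two classes that agree on every $U'\Subset U$ are equal.
\end{lemma}

\begin{proof}
If $\cS(U)\ne\emptyset$, identify it with $E^0(U)$ by Fact \ref{class}. Every map from a finite complex to $U$ lands in some $U'\Subset U$. Conversely, each inclusion $U'\Subset U$ factors up to homotopy through a finite complex, because compact subsets of CW complexes lie in finite subcomplexes. So the two topologies agree.
\end{proof}

The next lemma is a form of the concordance extension theorem of \cite[Essay I, \S4]{KS}.

\begin{lemma}\label{exact}
Let $X$ be small, $A\subset X$ open, and $\Sigma$ a structure on $A$. If $s\in\cS(X)$ and $s|A=[\Sigma]$, then $s$ contains a structure whose restriction to $A$ equals $\Sigma$.
\end{lemma}

\begin{proof}
Take $\Theta\in s$ and a metric on $X$. Apply Fact \ref{cii} to $\Sigma$, $\Theta|A$ and $\varepsilon_A$, and extend the isotopy by Lemma \ref{ext}. Then $\bar h_1^*\Theta$ is the required structure.
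\end{proof}

\subsection{Realising compatible classes}
A \emph{thread} on $M$ is an element $s=(s_U)$ of $\varprojlim\cS(U)$, where $U$ runs over the small subsets of $M$. A structure $\Sigma$ on an open set $W$ \emph{realises} $s$ if $[\Sigma|U]=s_U$ for every small $U\subset W$.

\begin{prop}\label{realise}
Let $s$ be a thread on $M$. Every structure on an open subset of $M$ that realises $s$ extends to a structure on $M$ that realises $s$.
\end{prop}

\begin{proof}
Consider the extensions of the given structure that realise $s$. The union of a chain of these again realises $s$. Indeed, if $U$ is a small subset of the union, each $U'\Subset U$ lies in one member of the chain, and Lemma \ref{compact} applies. So there is a maximal such extension $(W,\Sigma)$. Let $V\subset M$ be small. We show that $V\subset W$.

\emph{Step 1: stabilisation.} Put $A=W\cap V$, and let $\mathcal D$ be the family of small sets $U$ with $A\subset U\subset W$. All $U\in\mathcal D$ have the same intersection $A$ with $V$. There are Mayer--Vietoris sequences, natural in $U$,
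\[
E^{-1}(U)\oplus E^{-1}(V)\longrightarrow E^{-1}(A)\xrightarrow{\ \delta_U\ }E^0(U\cup V)\longrightarrow E^0(U)\oplus E^0(V).
\]
The subgroup $I_U=\ker\delta_U$ is a continuous image of a compact group, so it is closed in $E^{-1}(A)$. It decreases as $U$ grows. Since $E^{-1}(A)$ is second countable, the intersection of all the $I_U$ equals the intersection of countably many of them. Let $U_0\in\mathcal D$ be the union of the corresponding countably many sets $U$. Then
\begin{equation}\label{stab}
I_U=I_{U_0}\qquad\text{whenever }U_0\subset U\in\mathcal D .
\end{equation}

\emph{Step 2: extension.} By Lemma \ref{exact}, the class $s_{U_0\cup V}$ contains a structure $\Theta$ with $\Theta|U_0=\Sigma|U_0$. Since $(U_0\cup V)\cap W=U_0$, the structures $\Sigma$ and $\Theta$ glue to a structure $\Sigma'$ on $W\cup V$.

\emph{Step 3: $\Sigma'$ realises $s$.} Let $U_0\subset U\in\mathcal D$. Use $\Sigma'$ as the base structure in Fact \ref{class}, and let $\xi\in E^0(U\cup V)$ correspond to $s_{U\cup V}$. Then $\xi$ vanishes on $U$ and on $U_0\cup V$. In particular it vanishes on $U$ and on $V$, so $\xi=\delta_U(a)$ for some $a\in E^{-1}(A)$. By naturality,
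\[
\delta_{U_0}(a)=\xi|(U_0\cup V)=0 .
\]
By \eqref{stab} we get $a\in I_U$, so $\xi=0$. This says that $[\Sigma'|U\cup V]=s_{U\cup V}$.

Every small subset of $W\cup V$ lies in such a set $U\cup V$. Hence $\Sigma'$ realises $s$, and $V\subset W$ by maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Necessity is clear. For sufficiency, define for each small $U$
\[
\cS_\Sigma(U)=\{s\in\cS(U): s|U\cap W=[\Sigma|U\cap W]\}.
\]
This is a compact Hausdorff space by Lemma \ref{compact}. By hypothesis it is non-empty when $U\Subset M$.

It is in fact non-empty for every small $U$. Write $U=\bigcup U_i$ with $U_i\Subset U_{i+1}$. By compactness there are compatible classes $s_i\in\cS_\Sigma(U_i)$. By Lemma \ref{exact} we can choose inductively $\Theta_i\in s_i$ with $\Theta_{i+1}|U_i=\Theta_i$. The class of their union lies in $\cS_\Sigma(U)$, by Lemma \ref{compact} applied to $U\cap W$.

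A directed inverse limit of non-empty compact Hausdorff spaces is non-empty. So there is a thread $s$ with $s_U\in\cS_\Sigma(U)$ for all $U$. The structure $\Sigma$ realises $s$, and it extends to $M$ by Proposition \ref{realise}.

(2) A map from a finite complex lands in a small set, so the condition is necessary by Fact \ref{class}. Conversely, let $U\Subset M$, and choose a small $U'$ with $U\Subset U'$. The inclusion factors up to homotopy as $U\to K\xrightarrow{f}U'$ with $K$ finite. So $\tau_U$ is a pull-back of $f^*\tau_M$, and is stably a $\CAT$ bundle. By Fact \ref{class}, $U$ has a structure. Now apply (1) with $W=\emptyset$.

(3) The restriction map $\cS(M)\to\varprojlim\cS(U)$ is onto by Proposition \ref{realise}. Suppose that $\Sigma_0$ and $\Sigma_1$ have the same thread. Every relatively compact subset of $M\times\R$ lies in some $U\times\R$ with $U$ small, and $\Sigma_0|U$ and $\Sigma_1|U$ are concordant. By (1), applied to $M\times\R$, the structure $\Sigma_0\times(-\infty,0)\cup\Sigma_1\times(1,\infty)$ extends to $M\times\R$. So the restriction map is injective.

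A base structure on $M$ now identifies $\cS(M)$ with $\varprojlim_UE^0(|\Sing U|)$. For any CW complex $Y$ we have $E^*(Y)=\varprojlim E^*(K)$, the limit over the finite subcomplexes $K\subset Y$. Indeed, inverse limits of finite groups are exact, so the right side is an additive cohomology theory, and it agrees with $E^*$ on finite complexes. Each finite subcomplex of $|\Sing M|$ lies in some $|\Sing U|$. Therefore $\varprojlim_UE^0(|\Sing U|)=E^0(|\Sing M|)$.
\end{proof}

\begin{rem}
Singular cohomology with field coefficients is dual to homology, so $H^4(M;\Z/2)=\varprojlim H^4(U;\Z/2)$. The Kirby--Siebenmann classes of the small sets therefore define a class $\operatorname{ks}(M)\in H^4(M;\Z/2)$. By Theorem \ref{B}(1), an arbitrary manifold of dimension at least five has a PL structure if and only if $\operatorname{ks}(M)=0$.
\end{rem}

\section{An obstruction in dimension four}

We construct a compact set that can be wrapped once around a plane topologically, but not smoothly.

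\begin{prop}\label{knot}
There are a compact set $L\subset\R^4$ and a loop $\ell$ in $L$ with the following properties.
\begin{enumerate}
\item[(T)] For every smoothly embedded circle $C\subset\R^4$ and every open neighbourhood $N$ of $C$, there is a homeomorphism $g$ of $\R^4$ such that $g(L)\subset N$ and $g\ell$ is homotopic in $N$ to $C$, suitably oriented.
\item[(S)] Let $\Pi\subset\R^4$ be an affine $2$-plane, and let $f$ be a smooth embedding of a neighbourhood of $L$ in $\R^4\setminus\Pi$. Then $f\ell$ has even linking number with $\Pi$.
\end{enumerate}
\end{prop}

We use two known results. The first is the topological disc theorem. It holds in all dimensions as a consequence of the stable homeomorphism theorem \cite{Ki,Qu}; see also \cite{FNOP}.

\begin{fact}\label{disc}
Let $e,e'\colon\R^n\to\R^n$ be topological embeddings that both preserve or both reverse orientation, and let $Q\subset\R^n$ be compact. There is a compactly supported homeomorphism $h$ of $\R^n$ with $he=e'$ on $Q$.
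\end{fact}

\begin{fact}\label{wh}
Let $k\subset S^3$ be the untwisted positive Whitehead double of the right-handed trefoil.
\begin{enumerate}
\item[(a)] A smooth tubular neighbourhood $\nu\colon S^1\times\R^2\to S^3$ of $k$ extends to a topological embedding $D^2\times\R^2\to D^4$ taking interior to interior.
\item[(b)] $k$ is not smoothly concordant to its mirror image, with either orientation.
\end{enumerate}
\end{fact}

Part (a) is Freedman's theorem for knots of Alexander polynomial one \cite[\S\S9.3, 11.7]{FQ}. Part (b) holds because $\tau(k)=1$ \cite{Li}. Here $\tau$ is the Ozsv\'ath--Szab\'o concordance invariant, which ignores the orientation of a knot and changes sign under mirroring \cite{OS}.

\begin{proof}[Proof of Proposition \ref{knot}]
\emph{Construction.} Regard $S^4$ as $\R^4\cup\{\infty\}$. Place the thickened disc of Fact \ref{wh}(a) in the $4$-ball $S^4\setminus\{|x|<3\}$. After shrinking the fibres and applying a homeomorphism supported in the interior of this ball, we may assume that it misses $\infty$. This gives an embedding $e\colon D^2\times\R^2\to\{|x|\ge3\}$ with $e(z,w)=3\nu(z,w)$ for $|z|=1$. Extend it by
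\[
e(z,w)=\frac3{|z|}\,\nu\Big(\frac z{|z|},w\Big)\qquad(|z|\ge1).
\]
The map $e\colon\C\times\R^2\to\R^4$ is continuous and injective, so it is an open embedding. It is a smooth embedding on $\{|z|>1\}$. Write $w=(w_1,w_2)$ and put
\[
Z_0=\{\,|z|=\tfrac32(1+w_2^2),\ w_1=0,\ |w_2|\le1\,\},\qquad Z=e(Z_0),\qquad L=D^4\cup Z,
\]
where $D^4$ is the unit ball. The set $Z$ is a smooth annulus whose interior misses $D^4$. It meets $S^3=\partial D^4$ transversally in its boundary, which consists of two parallel copies $k_\pm$ of $k$.

In the plane $\{z\in\R,\ w_1=0\}$, let $\ell_0$ be the loop formed by the arc $z=\frac32(1+w_2^2)$, $|w_2|\le1$, and the segment $z=3$, $|w_2|\le1$. Put $\ell=e\ell_0$. This loop crosses $Z$ from $k_+$ to $k_-$ and returns in $D^4$.

\emph{Proof of (T).} Consider the round $2$-sphere
\[
S_0=\{\,|z|^2+w_1^2=4,\ w_2=0\,\}\subset\C\times\R^2=\R^4 .
\]
It misses $Z_0$, and $e(S_0)\subset\{|x|\ge\frac32\}$. So $e(S_0)$ misses $L$. The planar disc bounded by $\ell_0$ meets $S_0$ transversally in the single point $z=2$, $w=0$. So $\ell_0$ links $S_0$ once.

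By Fact \ref{disc}, composing with a reflection if necessary, there is a homeomorphism $G$ of $\R^4$ with $Ge=\id$ on $S_0\cup\ell_0$. Then $G(L)$ is a compact subset of $S^4\setminus S_0$, which is diffeomorphic to $S^1\times\R^3$. The loop $G\ell=\ell_0$ generates the fundamental group of this complement.

All smooth circles in $S^4$ are ambiently isotopic. So some diffeomorphism of $S^4$ takes $S^1\times0$ to $C$, and it takes $S^1\times D^3_\epsilon$ into $N$ for small $\epsilon$. A compactly supported radial compression of the factor $\R^3$ takes $G(L)$ into $S^1\times D^3_\epsilon$. Composing these maps gives a homeomorphism $g$ of $S^4$ with the required effect on $L$ and $\ell$. Finally, $S^4\setminus L$ is connected and contains both $\infty$ and $g^{-1}(\infty)$. After precomposing with a homeomorphism supported in $S^4\setminus L$, we have $g(\infty)=\infty$.

\emph{Proof of (S).} Identify $\R^4\setminus\Pi$ with $\C^*\times\R^2$. This open subset of $\R^4$ double covers itself by $(\zeta,u)\mapsto(\zeta^2,u)$. The deck transformation $\iota(\zeta,u)=(-\zeta,u)$ preserves orientation. So $f|D^4$ has two lifts $f_1$ and $f_2=\iota f_1$, which are disjoint, equally oriented smooth embeddings of $D^4$ in $\R^4$.

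The group $\pi_1(Z)$ is generated by $k_+\subset D^4$, so $f|Z$ also lifts. Let $\tilde f$ be the lift that agrees with $f_1$ on $k_+$. Suppose that the linking number is odd. Then $f\ell$ does not lift to a closed loop, so $\tilde f$ agrees with $f_2$ on $k_-$. Thus $\tilde f(Z)$ is a smooth, properly embedded annulus in
\[
S^4\setminus\big(f_1(\Int D^4)\cup f_2(\Int D^4)\big),
\]
joining $f_1(k_+)$ to $f_2(k_-)$. By the smooth disc theorem this complement is diffeomorphic to $S^3\times[0,1]$. Since $f_1$ and $f_2$ are equally oriented, their boundary parametrisations induce opposite orientations on the factor $S^3$. So $\tilde f(Z)$ is a smooth concordance from $k$ to its mirror image. This contradicts Fact \ref{wh}(b).
\end{proof}

\section{Twisted Moore manifolds: proof of Theorem \ref{C}}

Fix $n\ge2$. Define a half-hyperplane $F$ and a folded projection $\pi\colon\R^n\to F$ by
\[
F=\{x\in\R^n: x_1\ge0,\ x_n=0\},\qquad \pi(x)=(|x_1|,x_2,\dots,x_{n-1},0).
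\]
Let $\Omega$ be another copy of $\R^n$. For $\theta\in S^{n-1}$ let
\[
O_\theta=\{s\theta+v: s>0,\ v\perp\theta,\ |v|<1\}\subset\Omega .
\]
Distinct tubes $O_\theta$ have bounded intersection. For integers $m\ge1$, let $b_{\theta,m}\subset O_\theta$ be the open ball of centre $m\theta$ and radius $\frac12$. We shall attach a copy of $F$ at the far end of each tube.

\subsection{The attaching maps}

\begin{lemma}\label{attach}
Fix $\theta$, and let $\kappa_m\colon\R^n\to b_{\theta,m}$, $m\ge1$, be any topological embeddings. There is a homeomorphism $\psi\colon O_\theta\to\R^n\setminus F$ such that:
\begin{enumerate}
\item[(a)] for every $r>0$, the set $F\cup\psi(\{z\in O_\theta:|z|>r\})$ is a neighbourhood of $F$;
\item[(b)] for every homeomorphism $g$ of $\R^n$, some subsequence of $(\psi\kappa_m)$ converges to $\pi g$ uniformly on compact sets.
\end{enumerate}
\end{lemma}

\begin{proof}
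Let $q\colon\R^{n-1}\times[0,\infty)\to\R^n$ double the polar angle in the $(x_1,x_n)$-plane, keeping the radius and the other coordinates fixed. It is proper, equals $\pi$ on the boundary, and maps the open half-space homeomorphically onto $\R^n\setminus F$. Identify $O_\theta$ with $\R^{n-1}\times(0,\infty)$, keeping $s$ as the last coordinate, and put $\psi_0(y,s)=q(y,1/s)$.

The homeomorphisms of $\R^n$ form a separable metrisable space under uniform convergence on compact sets. Let $(g_m)$ list a countable dense subset, with each element repeated infinitely often.

The slab $T_m=\{|s-m|<\frac12\}\subset O_\theta$ contains $b_{\theta,m}$. Define a homeomorphism $j_m\colon\R^n\to T_m$ by
\[
j_m(y,t)=\Big(y,\ m\pm\frac{t}{2+2|t|}\Big),
\]
with the sign chosen so that $j_mg_m$ and $\kappa_m$ are equally oriented. Whatever the signs, $\psi_0j_m\to\pi$ uniformly on compact sets.

By Fact \ref{disc} there is a compactly supported homeomorphism $h_m$ of $T_m$ with $h_m\kappa_m=j_mg_m$ on $\{|x|\le m\}$. The slabs are disjoint and locally finite, so the $h_m$ and the identity combine to a homeomorphism $h$ of $O_\theta$. It changes $s$ by less than $1$. Put $\psi=\psi_0h$.

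The image $\psi(\{|z|\le r\})$ lies in $q(\R^{n-1}\times[\frac1{r+1},\infty))$, a closed set that misses $F$. This gives (a). On $\{|x|\le m\}$ we have $\psi\kappa_m=(\psi_0j_m)g_m$. Taking a subsequence with $g_m\to g$ gives (b).
\end{proof}

Suppose that such a map $\psi_\theta$ has been chosen for each $\theta$. Take copies $(V_\theta,F_\theta)$ of $(\R^n,F)$, and glue each $V_\theta$ to $\Omega$ by $\psi_\theta\colon O_\theta\to V_\theta\setminus F_\theta$. We obtain a space
\[
M=\Omega\sqcup\bigsqcup_{\theta\in S^{n-1}}F_\theta
\]
in which $\Omega$ and the sets $V_\theta=O_\theta\cup F_\theta$ are open copies of $\R^n$.

\begin{lemma}\label{manifold}
$M$ is a connected, separable, non-metrisable manifold. Every Lindel\"of subset of $M$ meets only countably many $F_\theta$, and lies in an open set homeomorphic to $\R^n$.
\end{lemma}

\begin{proof}
By Lemma \ref{attach}(a), the set $F_\theta\cup\{z\in O_\theta:|z|>r\}$ is a neighbourhood of $F_\theta$. For large $r$ it misses any given bounded subset of $\Omega$, and also the corresponding neighbourhood of any given $F_\eta$ with $\eta\ne\theta$. So $M$ is Hausdorff. As $\Omega$ is dense, $M$ is connected and separable.

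The open cover $\{\Omega\}\cup\{V_\theta\}$ shows that each $F_\theta$ is closed, that compact sets meet finitely many $F_\theta$, and that Lindel\"of sets meet countably many. In particular $M$ is not Lindel\"of. Being separable, it is not metrisable.

Let $Q\subset M$ be compact, and suppose that it meets $F_\theta$. In $V_\theta=\R^n$, flow along $-\beta\,\partial/\partial x_1$, where $\beta\ge0$ is smooth, compactly supported and equal to $1$ on a sufficiently large ball. In positive time this flow maps $V_\theta\setminus F_\theta$ into itself, and it eventually carries $Q\cap F_\theta$ into $\{x_1<0\}$. Extended by the identity, it moves $Q$ off $F_\theta$ and fixes the other $F_\eta$ pointwise. Finitely many such moves carry $Q$ into $\Omega$. So every compact set lies in an open $n$-cell with compact closure.

A Lindel\"of set is covered by countably many compact sets. It therefore lies in the union of an increasing sequence of open $n$-cells. By Brown's theorem \cite{Br}, such a union is homeomorphic to $\R^n$.
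\end{proof}

\subsection{The diagonalisation}
A \emph{datum} is an open set $A\subset\Omega$ together with one of the following:
\begin{enumerate}
\item a foliation of $A$ of some dimension $p$ with $0<p<n$;
\item a continuous map $\varphi$ from an open subset of $\R\times A$ to $A$ such that, for every non-empty open $b\subset A$ and every $\epsilon>0$, there are $z\in b$ and $|t|<\epsilon$ with $\varphi(t,z)\in b\setminus\{z\}$;
\item if $n=4$, a smooth structure on $A$.
\end{enumerate}
An atlas on $A$ is determined by countably many charts, so there are at most $2^{\aleph_0}$ data. Assign a datum to each $\theta\in S^{n-1}$ so that every datum is assigned to uncountably many $\theta$.

Fix $\theta$ and its datum, and choose embeddings $\kappa_m\colon\R^n\to b_{\theta,m}$ as follows. If $b_{\theta,m}\not\subset A$, require only that $\kappa_m(0)\notin A$. If $b_{\theta,m}\subset A$, choose $\kappa_m$ to be \emph{adapted}. According to the type of the datum, this means:
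\begin{enumerate}
\item $\kappa_m^{-1}$ is a foliated chart, with plaques $\kappa_m(\R^p\times\{v\})$;
\item $\kappa_m(a)=\varphi(t_m,\kappa_m(0))$ for some $|t_m|<1/m$, where $a=(1,0,\dots,0)$;
\item $\kappa_m$ is a smooth embedding of the standard $\R^4$ into $A$ with its given structure.
\end{enumerate}
Let $\psi_\theta$ be given by Lemma \ref{attach}, and let $M_n$ be the resulting manifold. By Lemma \ref{manifold} it has the topological properties stated in Theorem \ref{C}.

Let $K\subset M_n$ be closed and Lindel\"of. Suppose that $M_n\setminus K$ carries a foliation, or a flow whose non-stationary points are dense, or (for $n=4$) a smooth structure. Restriction to $A=\Omega\setminus K$ gives a datum. In the case of a flow $\varphi$, we restrict to the open set of $(t,z)\in\R\times A$ with $\varphi(t,z)\in A$. Choose $\theta$ to which this datum is assigned and for which $F_\theta\cap K=\emptyset$.

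From now on identify $V_\theta$ with $\R^n$, and write $\kappa_m$ for $\psi_\theta\kappa_m$. If a subsequence of $(\kappa_m)$ converges to $\pi g$, then along it $\kappa_m(0)$ tends to a point of $F$. So eventually $\kappa_m(0)\notin K$, which forces $\kappa_m$ to be adapted. Lemma \ref{attach}(b) therefore gives:
\begin{itemize}
\item[$(*)$] \emph{For every homeomorphism $g$ of $\R^n$, some subsequence of adapted maps $\kappa_m$ converges to $\pi g$ uniformly on compact sets.}
\end{itemize}
We derive a contradiction in each case. The index $m$ always runs along the subsequence given by $(*)$.

\subsection{Foliations}
Apply $(*)$ with $g=\id$. Let $(\chi',\chi'')\colon N\to\R^p\times\R^{n-p}$ be a foliated chart around $0\in F$. Let $\Delta\subset\R^p\times0$ be a closed disc centred at $0$ with $\pi(\Delta)\subset N$.

For large $m$ we have $\kappa_m(\Delta)\subset N$. The map $\chi''\kappa_m$ is locally constant on $\Delta$, hence constant. So $u_m=\chi'\kappa_m\colon\Delta\to\R^p$ is injective. In the limit, $\chi''\pi$ is constant on $\Delta$, so $u=\lim u_m=\chi'\pi|\Delta$ has the same fibres as $\pi|\Delta$. Since $1\le p\le n-1$, these are the sets $\{(\pm x_1,x_2,\dots,x_p)\}$.

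Choose $c=(c_1,0,\dots,0)\in\Int\Delta$ with $c_1>0$, and a closed disc $D\subset\Delta\cap\{x_1>0\}$ centred at $c$. Then $u(c)=u(-c)\notin u(\partial D)$. Let $B$ be an open ball around $u(c)$ whose closure misses $u(\partial D)$. For large $m$, the ball $B$ misses $u_m(\partial D)$ and contains both $u_m(c)$ and $u_m(-c)$.

By invariance of domain, $B\cap u_m(D)$ is open in $B$. It is also closed in $B$ and non-empty, so it equals $B$. Hence $u_m(-c)\in u_m(D)$, although $-c\notin D$. This contradicts injectivity and proves Theorem \ref{C}(1).

\subsection{Flows}
Apply $(*)$ with $g=\id$. Then $\kappa_m(0)\to0$ and $t_m\to0$, while
\[
\varphi(t_m,\kappa_m(0))=\kappa_m(a)\longrightarrow\pi(a)=a\ne0 .
\]
This contradicts the continuity of the flow and proves Theorem \ref{C}(2).

\subsection{Smooth structures}
Now $n=4$. Choose a chart $\lambda\colon B\to\R^4$ of the supposed smooth structure, mapping onto $\R^4$, such that $B$ meets $F$ and $B\subset\{x_1>0\}\subset V_\theta$. Pick points $b_\pm\in B\cap\{\pm x_4>0\}$ and an affine plane $\Pi$ through $\lambda(b_+)$ and $\lambda(b_-)$. Put
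\[
Y=\lambda^{-1}(\R^4\setminus\Pi).
\]
This is an open subset of $V_\theta=\R^4$. The linking number with $\Pi$ defines a homomorphism $\operatorname{lk}\colon H_1(Y)\to\Z$.

We claim that $Y\cap\{x_4=0\}$ contains a circle $C$ with $\operatorname{lk}(C)$ odd that is smoothly embedded in the Euclidean coordinates of $V_\theta$. Small meridians of $\Pi$ near $\lambda(b_\pm)$ give loops $\mu_\pm$ in $Y\cap\{\pm x_4>0\}$. They are homotopic in $Y$ and have $\operatorname{lk}=1$. Perturb a homotopy $S^1\times[0,1]\to Y$ between them to be smooth in Euclidean coordinates and transverse to $\{x_4=0\}$. The preimage of $\{x_4\ge0\}$ is a compact surface, which shows that $\mu_+$ is homologous in $Y$ to a finite sum of loops in $Y\cap\{x_4=0\}$. One of these loops has odd linking number. General position in this open subset of $\R^3$ makes it embedded, which proves the claim.

Since $C\subset F$, the map $\pi$ fixes $C$ pointwise. So $N=\pi^{-1}(Y)$ is an open neighbourhood of $C$. Let $g$ be given by Proposition \ref{knot}(T). Then $\pi g(L)\subset Y$, and $\pi g\ell$ is homotopic to $C$ in $Y$.

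By $(*)$ there is an adapted $\kappa_m$ so close to $\pi g$ on $L$ that $\kappa_m(L)\subset Y$ and $\kappa_m\ell$ is homotopic to $C$ in $Y$. Both $\kappa_m^{-1}$ and $\lambda$ are charts of the supposed smooth structure. Hence $f=\lambda\kappa_m$ is a smooth embedding of a neighbourhood of $L$ in $\R^4\setminus\Pi$, and $f\ell$ has odd linking number with $\Pi$. This contradicts Proposition \ref{knot}(S), and completes the proof of Theorem \ref{C}. \qed

\section{An $\omega$-bounded example: proof of Theorem \ref{D}}

We use the following case of Taubes's theorem \cite[Theorem 1.4]{Ta}; see also \cite[Theorem 1.9]{MS}.

\begin{fact}\label{taubes}
Let $X$ be a closed simply connected topological $4$-manifold with definite intersection form, and let $N$ be a smooth manifold homeomorphic to $X\setminus\{\mathrm{pt}\}$. Suppose that the end of $N$ has an open neighbourhood $U$ homeomorphic to $S^3\times(0,\infty)$, and that there is a smooth embedding $h\colon U\to U$ such that the sets $h^i(U)$ form a neighbourhood basis of the end. Then the intersection form is diagonalisable over $\Z$.
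\end{fact}

\begin{proof}[Proof of Theorem \ref{D}]
Suppose that the manifold has a smooth structure, and orient it. For $\alpha<\omega_1$ let $Y_\alpha=S^3\times\{\alpha+\frac12\}$, oriented as the boundary of the compact region $X_\alpha$ that it bounds. Choose a compact smooth $4$-dimensional submanifold $Z_\alpha\subset S^3\times(\alpha,\alpha+1)$ that contains $Y_\alpha$ in its interior.

There are only countably many compact oriented smooth $4$-manifolds up to diffeomorphism, and each has countable $H_3$. So there are $\alpha<\beta$ and an orientation-preserving diffeomorphism $f\colon Z_\alpha\to Z_\beta$ with $f_*[Y_\alpha]=[Y_\beta]$.

The bicollared sphere $Y'=f(Y_\alpha)$ is homologous to $Y_\beta$, so it separates the two ends of $S^3\times(\beta,\beta+1)$. By the annulus theorem \cite{Qu}, the compact region $T$ between $Y_\alpha$ and $Y'$ is homeomorphic to $S^3\times[0,1]$. The homology condition also shows that $f$ carries the orientation of $Y_\alpha$ to the orientation of $Y'$ as the boundary of $X_\alpha\cup T$. Since $f$ preserves the ambient orientation, it takes the inner side of $Y_\alpha$ to the inner side of $Y'$.

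Form $N=X_\alpha\cup T\cup T\cup\cdots$, gluing the sphere $Y'$ of each copy of $T$ to the sphere $Y_\alpha$ of the next by $f^{-1}$. Since $f$ is a side-preserving diffeomorphism between neighbourhoods of these spheres, $N$ is a smooth manifold. It is homeomorphic to $X\setminus\{\mathrm{pt}\}$. The shift from each copy of $T$ to the next satisfies the hypothesis of Fact \ref{taubes}. So the form of $X$ is diagonalisable, a contradiction.
\end{proof}

\end{document}
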